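\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sa}{{\rm sa}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\KS}{\mathfrak{S}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\KP}{\mathfrak{P}}
\newcommand{\ms}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Cent}{\mathcal{Z}}

\begin{document}

\title[Transition probabilities and Jordan structure]{An elementary proof that transition probabilities determine the Jordan structure of a von Neumann algebra}
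\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Phi$ be a bijection between the normal state spaces of two von Neumann algebras. Leung, Ng and Wong proved that the algebras are Jordan $^*$-isomorphic if $\Phi$ preserves the vanishing of transition probabilities, and that $\Phi$ is induced by a Jordan $^*$-isomorphism exactly when it preserves the Raggio, or the asymmetric, transition probability. Their proofs rest on theorems of Dye and of Connes.

We prove both statements, for arbitrary von Neumann algebras, without either theorem. The second is read off from an explicit formula for the value of a state at a projection. The first comes from the Mermin--Peres square and three identities between subspaces. The same argument covers bijections preserving the Uhlmann transition probability, and so answers a question of Leung, Ng and Wong.
\end{abstract}

\maketitle

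\section{Introduction}

A bijection between the rays of two complex Hilbert spaces that leaves the transition probabilities $|\la\xi,\eta\ra|^2$ of unit vectors unchanged is implemented by a unitary or an anti-unitary. This is Wigner's theorem. Uhlhorn showed that, in dimension at least three, it is enough to know which of these numbers are zero. Versions of Wigner's theorem for density operators were obtained by Moln\'ar \cite{Mol01} and by Moln\'ar and Timmermann \cite{MT}; see \cite{Mol18} for $C^*$-algebras with a faithful trace.

On the set $\KS(M)$ of normal states of a von Neumann algebra $M$ there are several notions of transition probability. Write $\ms_\mu$ for the support projection of $\mu\in\KS(M)$, and $\xi_\mu$ for the vector representing $\mu$ in the cone of the standard form of $M$. The \emph{Uhlmann} \cite{Uhl}, \emph{Raggio} \cite{Rag} and \emph{asymmetric} \cite{LNW} transition probabilities are
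$$
P_U(\mu,\nu):=\sup|\la\xi,\eta\ra|^2,\qquad
P_R(\mu,\nu):=\la\xi_\mu,\xi_\nu\ra,\qquad
P_0(\mu,\nu):=\mu(\ms_\nu).
$$
The supremum runs over all vectors $\xi$ and $\eta$ that represent $\mu$ and $\nu$ in a common faithful unital $^*$-representation of $M$.

Leung, Ng and Wong \cite[Theorems 3.2, 3.4 and 3.8]{LNW} proved the following for an arbitrary bijection $\Phi:\KS(M_1)\to\KS(M_2)$.
\begin{enumerate}
\item[(A)] If $\Phi$ preserves, in both directions, the vanishing of one of $P_U$, $P_R$ and $P_0$, then $M_1$ and $M_2$ are Jordan $^*$-isomorphic.
\item[(B)] $\Phi$ preserves $P_R$ (respectively, $P_0$) if and only if there is a Jordan $^*$-isomorphism $\Theta:M_2\to M_1$ with $\Phi(\mu)=\mu\circ\Theta$ for all $\mu$.
\end{enumerate}
The purpose of this article is to give a simpler proof of (A) and (B), with no restriction on the algebras (Theorem \ref{thm:main}).

The longest argument in \cite{LNW} is the Raggio case of (B). There $\Phi$ is extended to a unitary between the standard Hilbert spaces, and Connes' theorem on isomorphisms of natural cones \cite[Th\'eor\`eme 3.3]{Con} is applied to a net of $\sigma$-finite corners. The resulting maps are glued, extended by weak$^*$-continuity, and identified through Kadison's theorem on order isomorphisms. We replace all of these steps by the formula
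\begin{equation}\label{eq:intro}
2\mu(p)=1+\sup_{\ms_\nu\leq p}P_R(\mu,\nu)^2-\sup_{\ms_\nu\leq 1-p}P_R(\mu,\nu)^2,
\end{equation}
which holds for every projection $p$ and takes a few lines to prove (Lemma \ref{lem:formula}). The operator identity behind \eqref{eq:intro} is not new: it underlies the facial homogeneity of the natural cone \cite{Con,BI}. What we observe is that, evaluated at $\xi_\mu$, it already gives (B). The corresponding formula for $P_U$ is even easier. It shows that (B) holds for $P_U$ too, which answers \cite[Question 3.10]{LNW}.

Statement (A) is deduced in \cite{LNW} from Dye's theorem \cite{Dye} that orthoisomorphisms of projection lattices extend to Jordan $^*$-isomorphisms when there is no type $I_2$ summand. That theorem carries the whole difficulty of (A). Later proofs of it go through the Mackey--Gleason theorem \cite{BW} or through rings of locally measurable operators \cite{Mori20}. The latter route also yields the recent result that the order of the projections alone determines the Jordan structure \cite[Proposition 9.3]{JR}.

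We prove directly the part of Dye's theorem that (A) needs, namely that the two algebras are Jordan $^*$-isomorphic (Proposition \ref{prop:ortho}). We do not reprove its extension statement. As in \cite{Dye,Mori20}, we use von Neumann's idea \cite{vN} of encoding ring operations by graphs of operators. The obstacle in this method is that the image of the graph of a bounded operator might be the graph of an unbounded one. We remove it with the Mermin--Peres square \cite{Mer,Per}, whose power to force anticommutation is well known from self-testing (see e.g.\ \cite{WBMS}). It shows at once that graphs of unitaries go to graphs of unitaries. As the unitaries generate the algebra as a ring, no unbounded operator and no Gleason-type theorem is needed.

\section{Notations and Preliminaries}

In what follows, $M$, $M_1$ and $M_2$ are non-zero von Neumann algebras. We write $M^\sa$, $\Proj(M)$ and $\Cent(M)$ for the self-adjoint part, the projection lattice and the centre of $M$, and $\omega_\xi$ for the vector functional of $\xi$. The Jordan $^*$-isomorphisms from $M_1$ to $M_2$ are the complexifications of the real linear bijections $M_1^\sa\to M_2^\sa$ that preserve squares. Besides the rudiments of the theory, we use three classical facts.

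\smallskip
\noindent\emph{The standard form} \cite{Haa}. The algebra $M$ can be realised as a von Neumann algebra on a Hilbert space $\KH$ that carries a conjugate linear isometric involution $J$ and a self-dual cone $\KP$ such that, with $a^\bt:=JaJ$,
$$
JMJ=M',\qquad c^\bt=c^*,\qquad J\xi=\xi,\qquad aa^\bt\KP\subseteq\KP
$$
for all $c\in\Cent(M)$, $\xi\in\KP$ and $a\in M$. These data are unique up to unitary equivalence, and each $\mu\in\KS(M)$ equals $\omega_{\xi_\mu}$ for exactly one $\xi_\mu\in\KP$. This much is needed just to define $P_R$.

\smallskip
\noindent\emph{The type decomposition} \cite[Sections 6.3--6.6]{KR}. For $n\in\BN=\{1,2,\dots\}$ there is a largest central projection $z_n=z_n(M)$ that is a sum of $n$ orthogonal abelian projections with a common central support. The $z_n$ are mutually orthogonal, and $z_nM\cong\Mat_n(\Cent(z_nM))$. The remainder $z_0:=1-\sum_{n\geq1}z_n$, which consists of a type $II_1$ part and a properly infinite part, is a sum of four equivalent orthogonal projections. This is used only for (A).

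\smallskip
\noindent\emph{Kadison's decomposition} \cite[Theorem 10]{Kad}. For a Jordan $^*$-isomorphism $\Theta:M_2\to M_1$, there is a central projection $z\in M_1$ such that $z\Theta(\cdot)$ is multiplicative and $(1-z)\Theta(\cdot)$ is anti-multiplicative. This is used only for the easy direction of (B).

\smallskip
An \emph{orthoisomorphism} is an order isomorphism $\Gamma:\Proj(M_1)\to\Proj(M_2)$ with $\Gamma(1-p)=1-\Gamma(p)$. It preserves meets, joins, orthogonality and orthogonal sums. It also preserves commutativity, because $p$ and $q$ commute exactly when $p=p\wedge q+p\wedge(1-q)$.

For a symmetry (that is, a self-adjoint unitary) $s=2p-1$ in $M_1$, put $\hat s:=2\Gamma(p)-1$. If $t=2q-1$ commutes with $s$, then $st$ is the symmetry belonging to the projection $p\wedge q+(1-p)\wedge(1-q)$. Hence
\begin{equation}\label{eq:hat}
\widehat{-s}=-\hat s,\qquad\text{and}\qquad \widehat{st}=\hat s\,\hat t=\hat t\,\hat s\quad\text{whenever } st=ts.
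\end{equation}

The next lemma and proposition are needed for (A) only.

\begin{lem}\label{lem:square}
Let $\Gamma:\Proj(M_1)\to\Proj(M_2)$ be an orthoisomorphism, let $e_1,\dots,e_4\in\Proj(M_1)$ be equivalent projections with sum $1$, and put $f_i:=\Gamma(e_i)$. Suppose that $i\neq j$ and that $v\in M_1$ satisfies $vv^*=e_i$ and $v^*v=e_j$. Then there is $w\in M_2$ with $ww^*=f_i$, $w^*w=f_j$ and
$$
\Gamma\big(\tfrac12(e_i+e_j-v-v^*)\big)=\tfrac12(f_i+f_j-w-w^*).
$$
\end{lem}

\begin{proof}
We may assume that $(i,j)=(1,2)$. Choose matrix units $e_{kl}$ with $e_{kk}=e_k$ and $e_{12}=v$, and consider the symmetries
\begin{align*}
a&:=e_1+e_2-e_3-e_4, & b&:=e_1-e_2+e_3-e_4,\\
c&:=e_{12}+e_{21}+e_{34}+e_{43}, & d&:=e_{13}+e_{31}+e_{24}+e_{42}.
\end{align*}
In terms of Pauli matrices, they are $\sigma_z\otimes1$, $1\otimes\sigma_z$, $1\otimes\sigma_x$ and $\sigma_x\otimes1$. So $ad=-da$ and $bc=-cb$, while the other four pairs commute. It follows that $ab$ and $cd$ are commuting symmetries, that $ac$ and $bd$ are commuting symmetries, and that $(ab)(cd)=-(ac)(bd)$. By \eqref{eq:hat},
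$$
\hat a\,\hat b\,\hat c\,\hat d=-\hat a\,\hat c\,\hat b\,\hat d,\qquad\text{that is,}\qquad \hat b\,\hat c=-\hat c\,\hat b.
$$
Also, $\hat c$ commutes with $\hat a$. Since $4f_1=(1+\hat a)(1+\hat b)$ and $4f_2=(1+\hat a)(1-\hat b)$, we get $f_1\hat c=\hat cf_2$. Call this element $w$. Then $ww^*=f_1$, $w^*w=f_2$ and $w+w^*=(f_1+f_2)\hat c$. Finally, $\Gamma$ sends the product of the commuting projections $e_1+e_2$ and $\frac12(1-c)$ to the product of $f_1+f_2$ and $\frac12(1-\hat c)$. This is the asserted equality.
\end{proof}

\begin{prop}[Dye; cf.\ {\cite[Proposition 2.2(a)]{LNW}}]\label{prop:ortho}
If there is an orthoisomorphism $\Gamma:\Proj(M_1)\to\Proj(M_2)$, then $M_1$ and $M_2$ are Jordan $^*$-isomorphic.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $4\times4$ matrices.}
Since $\Gamma$ preserves order and commutativity in both directions, it preserves central projections, central supports and abelian projections. So it maps $z_n(M_1)$ to $z_n(M_2)$ for every $n\geq0$, and restricts to an orthoisomorphism between the corresponding summands. The centres of these summands then have isomorphic Boolean algebras of projections. They are therefore $^*$-isomorphic, as an abelian von Neumann algebra is the algebra of continuous functions on the Stone space of its projections. For $n\geq1$, the summands are thus $^*$-isomorphic, and so are their direct sums. Only the summand with $n=0$ remains.

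We may therefore assume that $1=e_1+\dots+e_4$ as in Lemma \ref{lem:square}. For $i=2,3,4$, choose $v_i\in M_1$ with $v_iv_i^*=e_i$ and $v_i^*v_i=e_1$, and let $w_i\in M_2$ be given by the lemma. Put $v_1:=e_1$ and $w_1:=f_1$. The matrix units $v_iv_j^*$ and $w_iw_j^*$ identify $M_k$ with $\Mat_4(A_k)$, for von Neumann algebras $A_k\subseteq\CL(\KK_k)$ ($k=1,2$). From now on, $e_i$ denotes the $i$-th diagonal projection in either algebra, so that $\Gamma(e_i)=e_i$.

\smallskip
\noindent\emph{Step 2: three identities.}
For $x\in A_k$ and $i\neq j$, let $[x]_{ij}$ be the projection onto
$$
\{\xi\in\KK_k^4:\xi_i=x\xi_j\}.
$$
It determines $x$, and it lies in $M_k$, being the kernel projection of an element of $M_k$. For $x,y\in A_k$ and distinct $i,j,l$, we have
\begin{align}
[xy]_{il}&=\big([x]_{ij}\wedge[y]_{jl}\big)\vee e_j,\label{eq:prod}\\
[-x^*]_{ji}&=\big(1-[x]_{ij}\big)\vee(1-e_i-e_j),\label{eq:adj}\\
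[-x-y]_{14}&=\big(h\wedge[x]_{24}\wedge[y]_{34}\big)\vee e_2\vee e_3,\label{eq:sum}
\end{align}
where $h:=1-\big([1]_{21}\wedge[1]_{31}\wedge(1-e_4)\big)$ is the projection onto $\{\xi:\xi_1+\xi_2+\xi_3=0\}$. Indeed, a meet imposes the equations simultaneously, and adding the range of $e_j$ frees the $j$-th coordinate. The range of $1-[x]_{ij}$ consists of the vectors with $\xi_j=-x^*\xi_i$ whose other two coordinates vanish. So in each identity the algebraic sum of the subspaces on the right is already the closed subspace on the left.

Note also that if $u\in A_k$ is unitary and $v$ is the matrix with $u$ in position $(i,j)$ and zeros elsewhere, then
\begin{equation}\label{eq:unitary}
1-[u]_{ij}=\tfrac12(e_i+e_j-v-v^*).
\end{equation}

\smallskip
\noindent\emph{Step 3: the isomorphism.}
Let
$$
G:=\big\{(x,x')\in A_1\times A_2:\Gamma([x]_{ij})=[x']_{ij}\text{ for all }i\neq j\big\}.
$$
We have $(0,0)\in G$, because $[0]_{ij}=1-e_i$. By \eqref{eq:unitary} and the choice of $w_i$, we have $\Gamma([1]_{i1})=[1]_{i1}$. As $[1]_{1i}=[1]_{i1}$, Relation \eqref{eq:prod} gives $(1,1)\in G$. Now \eqref{eq:prod}, with one factor equal to $1$, shows that an equality $\Gamma([x]_{ij})=[x']_{ij}$ persists when one of the two indices is changed. Any pair of distinct indices can be reached by such changes. Hence a single such equality already implies $(x,x')\in G$.

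Applying $\Gamma$ to \eqref{eq:prod}--\eqref{eq:sum}, we see that $G$ is a $^*$-subring of $A_1\times A_2$. Either coordinate of an element of $G$ determines the other. Thus $G$ is the graph of a $^*$-ring isomorphism from a subring of $A_1$ onto a subring of $A_2$. By \eqref{eq:unitary} and Lemma \ref{lem:square}, applied to $\Gamma$ and to $\Gamma^{-1}$, these subrings contain all the unitaries. But every element of $A_k$ is a finite sum of unitaries, since a self-adjoint $x$ with $\|x\|\leq2$ equals $u+u^*$ for $u=\exp(\mi\arccos(x/2))$. So the subrings are $A_1$ and $A_2$.

Acting entrywise, we obtain a $^*$-ring isomorphism $M_1\to M_2$. It fixes the rational scalars and preserves the order, so it fixes the real scalars and is real linear. Its restriction to $M_1^\sa$ is then a real linear bijection onto $M_2^\sa$ that preserves squares.
\end{proof}

The last preliminary is the easy direction of (B). It is known (cf.\ \cite[Proposition 2.3]{LNW}), and we include a proof for completeness.

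\begin{prop}\label{prop:easy}
If $\Theta:M_2\to M_1$ is a Jordan $^*$-isomorphism, then $\mu\mapsto\mu\circ\Theta$ is a bijection from $\KS(M_1)$ onto $\KS(M_2)$ that preserves $P_0$, $P_U$ and $P_R$.
\end{prop}

\begin{proof}
The map $\Theta$ is a unital order isomorphism that preserves projections in both directions. So it induces a bijection of normal states, and $\ms_{\nu\circ\Theta}=\Theta^{-1}(\ms_\nu)$. This settles $P_0$.

With $z$ as in Kadison's decomposition, $\theta(y):=z\Theta(y)+(1-z)\Theta(y)^*$ defines a real linear $^*$-ring isomorphism that agrees with $\Theta$ on $M_2^\sa$. Given a faithful unital representation of $M_1$ on $\KH$, let $\tilde\KH$ be obtained from $\KH$ by replacing the summand $(1-z)\KH$ with its conjugate Hilbert space. The vectors, and the real parts of their inner products, are unchanged. Through $\theta$ we get a faithful complex linear representation of $M_2$ on $\tilde\KH$, in which a vector that represented $\mu$ now represents $\mu\circ\Theta$. Since $P_U^{1/2}$ is the supremum of the numbers $\operatorname{Re}\la\xi,\eta\ra$, we get $P_U(\mu\circ\Theta,\nu\circ\Theta)\geq P_U(\mu,\nu)$. The same argument for $\Theta^{-1}$ gives equality.

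Now let $(M_1,\KH,\KP,J)$ be the standard form. The projections $z=zz^\bt$ and $1-z$ commute with $J$ and leave $\KP$ invariant. So $J$ is conjugate linear on $\tilde\KH$, and $\KP=z\KP\oplus(1-z)\KP$ is self-dual in $\tilde\KH$. The algebra, its commutant and their adjoint operations are unchanged at the level of real linear operators. Hence $(M_2,\tilde\KH,\KP,J)$ is a standard form, and $\xi_{\mu\circ\Theta}=\xi_\mu$. As $P_R$ is real valued, it is preserved.
\end{proof}

\section{The main results}

Write $\mu\perp\nu$ when $\ms_\mu\ms_\nu=0$. For $p\in\Proj(M)$, $\mu\in\KS(M)$ and $P\in\{P_U,P_R,P_0\}$, put
$$
F(p):=\{\nu\in\KS(M):\ms_\nu\leq p\}\qquad\text{and}\qquad P[\mu,p]:=\sup_{\nu\in F(p)}P(\mu,\nu),
$$
with the convention $\sup\emptyset=0$. A unit vector $\eta$ in the standard Hilbert space satisfies $\omega_\eta\in F(p)$ exactly when $p\eta=\eta$. In particular,
\begin{equation}\label{eq:join}
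p=\bigvee_{\nu\in F(p)}\ms_\nu.
\end{equation}

\begin{lem}\label{lem:formula}
Let $\mu,\nu\in\KS(M)$ and $p\in\Proj(M)$.

\noindent
(a) $P_R(\mu,\nu)^2\leq P_U(\mu,\nu)\leq P_0(\mu,\nu)$, and each of these numbers is zero if and only if $\mu\perp\nu$.

\noindent
(b) $\mu(p)=P_U[\mu,p]=P_0[\mu,p]$.

\noindent
(c) $2\mu(p)=1+P_R[\mu,p]^2-P_R[\mu,1-p]^2$.
\end{lem}

\begin{proof}
(a) This part is known (see \cite{Rag,LNW}); here is a direct argument. The first inequality holds by the definition of $P_U$. If $\xi$ and $\eta$ represent $\mu$ and $\nu$ in some representation, then $\ms_\nu\eta=\eta$, and so $|\la\xi,\eta\ra|^2\leq\|\ms_\nu\xi\|^2=\mu(\ms_\nu)$. This is the second inequality. Clearly $\mu\perp\nu$ implies $P_0(\mu,\nu)=0$.

Suppose that $P_R(\mu,\nu)=0$, and let $a\in M$. As $J$ fixes $\xi_\mu$ and $\xi_\nu$, the numbers $\la a\xi_\mu,\xi_\nu\ra$ and $\la a^\bt\xi_\mu,\xi_\nu\ra$ are complex conjugates. Thus, for every $r\in\BR$,
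$$
0\leq\la(1+ra)(1+ra)^\bt\xi_\mu,\xi_\nu\ra
=2r\operatorname{Re}\la a^\bt\xi_\mu,\xi_\nu\ra+r^2\la aa^\bt\xi_\mu,\xi_\nu\ra.
$$
The coefficient of $r$ must vanish. Since $a^\bt$ runs through the complex $^*$-algebra $M'$, the subspaces $M'\xi_\mu$ and $M'\xi_\nu$ are orthogonal. Their closures are the ranges of $\ms_\mu$ and $\ms_\nu$, so $\mu\perp\nu$.

\smallskip
\noindent
(b) By part (a), $P_U[\mu,p]\leq P_0[\mu,p]\leq\mu(p)$. If $\mu(p)>0$, the vector $\eta:=p\xi_\mu/\|p\xi_\mu\|$ satisfies $\omega_\eta\in F(p)$ and $|\la\xi_\mu,\eta\ra|^2=\mu(p)$.

\smallskip
\noindent
(c) The operator $E:=pp^\bt$ is an orthogonal projection with $E\KP\subseteq\KP$. If $\nu\in F(p)$, then $\xi_\nu$ is fixed by $p$ and by $J$, and hence by $E$. Therefore
$$
P_R(\mu,\nu)=\la E\xi_\mu,\xi_\nu\ra\leq\|E\xi_\mu\|.
$$
If $E\xi_\mu\neq0$, equality is attained by the state of the unit vector $E\xi_\mu/\|E\xi_\mu\|$, which lies in $\KP$ and is fixed by $p$. So in all cases $P_R[\mu,p]^2=\la pp^\bt\xi_\mu,\xi_\mu\ra$, and likewise for $1-p$. It remains to evaluate the identity
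$$
p+p^\bt=1+pp^\bt-(1-p)(1-p)^\bt
$$
in the vector state of $\xi_\mu$, and to note that $\|p^\bt\xi_\mu\|^2=\|Jp\xi_\mu\|^2=\mu(p)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M_1$ and $M_2$ be von Neumann algebras, let $\Phi:\KS(M_1)\to\KS(M_2)$ be a bijection, and let $P$ be any one of $P_U$, $P_R$ and $P_0$.

\noindent
(a) Suppose that, for all $\mu,\nu\in\KS(M_1)$,
$$
P\big(\Phi(\mu),\Phi(\nu)\big)=0\quad\Longleftrightarrow\quad P(\mu,\nu)=0.
$$
Then $M_1$ and $M_2$ are Jordan $^*$-isomorphic.

\noindent
(b) One has $P\big(\Phi(\mu),\Phi(\nu)\big)=P(\mu,\nu)$ for all $\mu,\nu\in\KS(M_1)$ if and only if there is a Jordan $^*$-isomorphism $\Theta:M_2\to M_1$ with $\Phi(\mu)=\mu\circ\Theta$ for all $\mu\in\KS(M_1)$. Such a $\Theta$ is unique.
\end{thm}

\begin{proof}
(a) For $X\subseteq\KS(M_k)$, let $X^\perp$ be the set of normal states orthogonal to every member of $X$. Then $X^\perp=F\big(1-\bigvee_{\mu\in X}\ms_\mu\big)$. By \eqref{eq:join}, we have $F(p)^\perp=F(1-p)$, and $F(p)\subseteq F(q)$ if and only if $p\leq q$. So $F$ is an order isomorphism from $\Proj(M_k)$ onto the family of all sets $X^\perp$, and it turns $p\mapsto1-p$ into $\perp$. By Lemma \ref{lem:formula}(a), the hypothesis gives $\Phi(X^\perp)=\Phi(X)^\perp$ for every $X\subseteq\KS(M_1)$. Hence
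\begin{equation}\label{eq:Gamma}
\Phi(F(p))=F(\Gamma(p))\qquad(p\in\Proj(M_1))
\end{equation}
defines an orthoisomorphism $\Gamma:\Proj(M_1)\to\Proj(M_2)$. Now apply Proposition \ref{prop:ortho}.

\smallskip
\noindent
(b) The ``if'' part is Proposition \ref{prop:easy}, and $\Theta$ is unique because normal states separate the points of $M_1$. Suppose that $\Phi$ preserves $P$, and define $\Gamma$ by \eqref{eq:Gamma}. Then $P[\Phi(\mu),\Gamma(p)]=P[\mu,p]$ for all $\mu$ and $p$. As $\Gamma(1-p)=1-\Gamma(p)$, part (b) or (c) of Lemma \ref{lem:formula} yields
\begin{equation}\label{eq:key}
\Phi(\mu)\big(\Gamma(p)\big)=\mu(p)\qquad(\mu\in\KS(M_1),\ p\in\Proj(M_1)).
\end{equation}

We finish with the linearisation used for $P_0$ in \cite{LNW}. The norm of a self-adjoint element is the supremum of the absolute values that normal states take on it. So \eqref{eq:key} and the surjectivity of $\Phi$ give
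$$
\Big\|\sum_{i=1}^n r_i\Gamma(p_i)\Big\|=\Big\|\sum_{i=1}^n r_ip_i\Big\|\qquad(r_i\in\BR,\ p_i\in\Proj(M_1)).
$$
By the spectral theorem, the real linear combinations of mutually orthogonal projections are norm dense in $M_k^\sa$. Thus $\Gamma$ extends to a real linear isometry $\Lambda$ from $M_1^\sa$ onto $M_2^\sa$. Since $\Gamma$ preserves orthogonality, $\Lambda(x^2)=\Lambda(x)^2$ holds for all such combinations $x$, and then for all $x\in M_1^\sa$ by continuity. By \eqref{eq:key}, $\Phi(\mu)\circ\Lambda=\mu$ on $M_1^\sa$. The complexification of $\Lambda^{-1}$ is the required map $\Theta$.
\end{proof}

In part (a), $\Phi$ itself need not be induced by a Jordan $^*$-isomorphism, since states with the same support may be permuted at will (see \cite[Example 3.5]{LNW}). By part (b), a bijection that preserves one of $P_U$, $P_R$ and $P_0$ preserves all three.

We close with the metric consequences, which include \cite[Theorem 3.4(1) and Corollary 3.11]{LNW}. Consider the metrics
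$$
\dist_1(\mu,\nu):=\|\mu-\nu\|,\quad
\dist_2(\mu,\nu):=\|\xi_\mu-\xi_\nu\|,\quad
\dist_B(\mu,\nu):=\big(2-2P_U(\mu,\nu)^{1/2}\big)^{1/2}.
$$

\begin{cor}
(a) The surjective isometries $\KS(M_1)\to\KS(M_2)$ for $\dist_2$, and those for the Bures metric $\dist_B$, are exactly the maps $\mu\mapsto\mu\circ\Theta$ with $\Theta:M_2\to M_1$ a Jordan $^*$-isomorphism.

\noindent
(b) The set $\KS(M)$ with any one of $\dist_1$, $\dist_2$ and $\dist_B$ is a complete Jordan $^*$-invariant of $M$. So is the cone $\KP$ with its norm metric.
\end{cor}

\begin{proof}
(a) Since $\dist_2^2=2-2P_R$, this restates Theorem \ref{thm:main}(b).

\noindent
(b) All four metric spaces are invariants, by Proposition \ref{prop:easy} and its proof. For $\dist_2$ and $\dist_B$, completeness follows from part (a). A surjective isometry between two cones fixes $0$, the only point that is not the metric midpoint of two distinct points. So it restricts to the unit vectors and gives a surjective $\dist_2$-isometry.

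Finally, by weak$^*$-compactness, $\|\mu-\nu\|=2$ holds exactly when $\mu(x)=1$ and $\nu(x)=0$ for some $0\leq x\leq1$. Such an $x$ satisfies $x\ms_\mu=\ms_\mu$ and $x\ms_\nu=0$, which forces $\mu\perp\nu$. Conversely, if $\mu\perp\nu$, one can take $x=\ms_\mu$. Hence Theorem \ref{thm:main}(a) applies to every surjective $\dist_1$-isometry.
\end{proof}

For $\dist_1$ more is known: Mori \cite{Mori18} showed that every surjective $\dist_1$-isometry between normal state spaces extends to a linear isometry.

\end{document}
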